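\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\p}{\partial}
\newcommand{\tg}{\tilde g}

\begin{document}

\begin{titlepage}
\vfill
\begin{center}
{\Large\bf AdS Throats Of EVH Black Holes\\[2mm] In General Higher Derivative Theories}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{center}\textbf{Abstract}\end{center}
We study the near horizon geometry of extremal vanishing horizon (EVH) black holes in any dimension and with arbitrary higher derivative interactions. If $p$ circles shrink at the horizon, and the curvature and its first two derivatives are bounded in a parallelly propagated frame, we show that the throat is a warped product with a maximally symmetric factor of dimension $p+2$. This factor is AdS$_{p+2}$ when the horizon generator is timelike in the throat. No field equation is used, and two derivatives cannot be replaced by one. For a single circle we also prove the symmetry to all orders in $\alpha'$, for any corrections to gravity coupled to scalars and form fields, under a much weaker regularity condition. Parity preserving Einstein-Maxwell-scalar theories need no condition on the curvature. In the four dimensional dilaton Gauss-Bonnet theory a finite Ricci tensor suffices at every $\alpha'>0$. We find exact solutions without the symmetry when this condition is dropped or when $\alpha'<0$.
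\vfill
\end{titlepage}

\section{Introduction}

Many microscopic derivations of black hole entropy, starting with \cite{SV}, rest on an AdS$_3$ region near the horizon, whose states are counted by a two dimensional conformal field theory. A generic extremal black hole has only an AdS$_2$ throat, and its conjectured dual \cite{KerrCFT} is less well understood.

The {\it extremal vanishing horizon} (EVH) black holes are an exception. A circle on their horizon shrinks to zero size together with the temperature. In \cite{SY} it was shown that in four dimensional Einstein-Maxwell-dilaton theory this circle joins the time and radial directions to form an AdS$_3$ throat, and the EVH/CFT correspondence was proposed on this basis. The most general result we know of is that of \cite{SSVY1,SSVY2}. There a maximally symmetric three dimensional factor is derived from the Einstein equations in any dimension, provided that the stress tensor is finite at the horizon and that some of its mixed components vanish. These conditions are verified for scalars and Maxwell fields.

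String theory corrects the Einstein equations, and a dual field theory is credible only if the throat survives the corrections. This question was raised in \cite{Y}. That paper treats four dimensions, a Gauss-Bonnet term coupled to the dilaton and a diagonal near horizon metric, and argues order by order in $\alpha'$ that the AdS$_3$ persists. An exact five dimensional Gauss-Bonnet geometry with an AdS$_3$ factor has recently been studied in \cite{CHK}.

In this note we treat general theories. We first show that the throat follows from regularity of the horizon alone, in any dimension and for any number of shrinking circles. This statement is non-perturbative, and it extends to the matter fields. We then weaken or remove the regularity assumption and prove the symmetry to all orders in $\alpha'$ for arbitrary covariant corrections. Finally we return to the theory of \cite{Y} at finite $\alpha'$. There we obtain an exact theorem, and also a second branch of solutions, invisible in perturbation theory, on which the AdS$_3$ is lost.

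Several ideas are taken from earlier work. The ansatz, and the case of one circle in the Ricci formulas of section 2, are from \cite{SSVY1}. The induction in the coupling is that of Kunduri, Lucietti and Reall \cite{KLR}, who proved the $SO(2,1)$ symmetry of ordinary extremal horizons to all orders. For EVH horizons it needs an extra step, because one of the equations is quadratic in the symmetry breaking fields. The closest result without field equations is due to Mars, Paetz and Senovilla \cite{MPS}. They show that if a smooth horizon has several degenerate Killing generators, the cuts of its near horizon geometry are warped products with fibres of constant curvature. We assume neither a smooth horizon nor an extension of the spacetime through it. Warped AdS$_3$ geometries also arise from smooth extremal horizons in Einstein gravity \cite{KLR,Colling}.

\section{Stationary black holes with vanishing cycles}

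In Gaussian null coordinates an EVH black hole with $p\geq1$ shrinking Killing circles $\phi^i$ has the metric
\begin{align}
ds^2={}&2dv\Big(dr+r\,u_a dx^a+r^2h_i\,d\phi^i+\tfrac12r^2C\,dv\Big)\nonumber\\
&+r^2G_{ij}\,d\phi^id\phi^j+2r\,w_{ia}\,d\phi^idx^a+\gamma_{ab}\,dx^adx^b .\label{evh}
\end{align}
The coefficients are functions of $(r,x)$, smooth up to the horizon $r=0$, and the matrix $\left(\begin{smallmatrix}G&w\\ w^T&\gamma\end{smallmatrix}\right)$ is positive definite. For $p=1$ this is the ansatz of \cite{SSVY1}. The coordinates $x^a$ range over a connected open set, which we call the base. All our arguments are local on the base, so we may leave out the singular poles that EVH horizons usually have. The near horizon limit is $r\to\epsilon r$, $v\to v/\epsilon$, $\phi^i\to\phi^i/\epsilon$ with $\epsilon\to0$.

The vector fields
\be\label{basis}
\ell=r\p_r,\qquad r^{-1}\p_v,\qquad r^{-1}\p_{\phi^i},\qquad \p_a
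\ee
are invariant under this scaling. We call a tensor {\it admissible} if its components in this basis are functions of $(r,x)$ that are smooth up to $r=0$. Its near horizon limit is obtained by setting $r=0$ in these components. The metric and its inverse are admissible, and matter fields will always be taken admissible. The vectors (\ref{basis}) have constant commutators and preserve smooth functions of $(r,x)$. By the Koszul formula the curvature is therefore admissible, and covariant differentiation preserves admissibility and commutes with the limit.

Complete $\ell$ to an admissible null frame $(\ell,n,m_I)$, with $g(\ell,n)=1$ and $m_I$ orthonormal. The {\it weight} of a component of a covariant tensor is the number of $\ell$'s minus the number of $n$'s among its arguments (this is the boost weight, see \cite{CMPP}). Weights add under products and contractions. The absence of components of positive weight does not depend on the choice of $n$ and $m_I$.

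The vector $\p_r$ generates null geodesics that reach the horizon at finite affine parameter. We call a tensor {\it regular} if its components in a frame parallelly propagated along each of these geodesics stay bounded as $r\to0$. To relate this to the weights, note that $\nabla_\ell m_I=\Omega_{IJ}m_J+\kappa_I\ell$, with $\Omega$ antisymmetric and $\kappa_I$ bounded. Hence $O_{IJ}m_J+z_I\p_r$ is parallel if
\be
\p_rO=-r^{-1}O\,\Omega,\qquad \p_rz=-O\kappa .
\ee
Here $O$ is orthogonal and $z$ is bounded. So a parallel frame differs from $(\p_r,\,rn,\,m_I)$ by a bounded Lorentz transformation. In the latter frame a component of weight $s$ is $r^{-s}$ times a smooth function, whose value at $r=0$ is the component of the limit. We conclude that
\be\label{reg}
\text{\it the limit of a regular admissible tensor has no components of positive weight.}
\ee
For a tensor that equals its own limit the converse holds too.

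From now on we work in the limit, where the coefficients in (\ref{evh}) depend only on $x$. The curvature is computed in appendix A. One finds $\Ric(\ell,\ell)\leq0$, with equality only if $w_{ia}=0$. For $p=1$,
\be\label{Rll}
\Ric(\ell,\ell)=-\frac{|w|^2}{2(G-|w|^2)},\qquad |w|^2=\gamma^{ab}w_aw_b .
\ee
When $w=0$, there are components of weight one given by
\be\label{RY}
g\big(R(\p_a,r^{-1}\p_{\phi^i})\ell,\,r^{-1}\p_{\phi^j}\big)=\tfrac12Y_{aij},\qquad \Ric(\ell,\p_a)=-\tfrac12G^{ij}Y_{aij},
\ee
where $Y_{aij}=\p_aG_{ij}-u_aG_{ij}$.

Suppose that $w=Y=0$. Then $u$ is the gradient of $p^{-1}\log\det G$, and $G_{ij}$ is a function times a constant matrix. After a linear change of the $\phi^i$ we have $G_{ij}=W^{-2}\delta_{ij}$ and $u=-2\,d\log W$. In terms of
\be\label{defs}
\rho=r/W^2,\qquad H^i=W^2h_i,\qquad A=W^2C-H^iH^i
\ee
the metric becomes
\be\label{reduced}
ds^2=W^2\tg+\gamma_{ab}dx^adx^b,\qquad \tg=A\rho^2dv^2+2\,dv\,d\rho+\rho^2\sum_i(d\phi^i+H^idv)^2 .
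\ee
We refer to the surfaces of constant $x$ as fibres. On each fibre $\tg$ has constant curvature $A(x)$, but its isometries extend to the spacetime only if they fit together from fibre to fibre. We use the one-forms and the null frame of $\tg$
\begin{gather}
\xi=d\rho/\rho,\qquad \vartheta=\rho\,dv,\qquad e^i=\rho(d\phi^i+H^idv),\nonumber\\
\ell=\rho\p_\rho,\qquad m_i=\rho^{-1}\p_{\phi^i},\qquad n=\rho^{-1}\p_v-H^im_i-\tfrac12A\ell ,\label{frame}
\end{gather}
and in the metric (\ref{reduced}) we take $\p_a$ at fixed $\rho$. For $X$ tangent to a fibre,
\be\label{Rmixed}
\Ric(X,\p_a)=\tfrac{p+2}{2}\big(\p_aH^i\,e^i(X)+\p_aA\;\vartheta(X)\big).
\ee

If $H^i$ and $A$ are constant, a shift of $\phi^i$ by a multiple of $v$ removes $H^i$, and we arrive at
\be\label{throat}
ds^2=W^2(x)\Big(A\rho^2dv^2+2\,dv\,d\rho+\rho^2d\phi^id\phi^i\Big)+\gamma_{ab}(x)dx^adx^b,\qquad A=\text{const}.
\ee
This is a warped product with a locally maximally symmetric fibre. The horizon generator $\p_v$ has norm $AW^2\rho^2$. The fibre is thus AdS$_{p+2}$ exactly when this generator is timelike in the throat, as it is in the ansatz of \cite{Y}. Otherwise it is flat or de Sitter. Our task is to show that $w$, $Y$, $dH^i$ and $dA$ vanish.

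\section{Non-perturbative analysis}

In this section we impose no field equations, and we prove the following.

\medskip\noindent
{\it {\bf (I)} Suppose that the Riemann tensor, $\nabla\Ric$ and $\nabla^2\Ric$ of the metric (\ref{evh}) are regular. Then its near horizon geometry is (\ref{throat}). For $p=1$ the Riemann tensor may be replaced by $\Ric$. If in addition $T$ is an admissible tensor of rank $j$ and $T,\nabla T,\dots,\nabla^{j+1}T$ are regular, then the limit of $T$ is invariant under all Killing vectors of the fibre.}
\medskip

Here $\nabla^k$ is the $k$-fold covariant derivative without contractions. By (\ref{reg}), none of the listed tensors has components of positive weight in the limit. The vanishing of $\Ric(\ell,\ell)$ gives $w=0$, and (\ref{RY}) then gives $Y=0$. For $p=1$ the second formula in (\ref{RY}) is enough. So the metric has the form (\ref{reduced}).

The components (\ref{Rmixed}) have weights $0$ and $-1$, and regularity of the curvature does not constrain them. However, differentiation along a shrinking circle raises the weight. With $k_a=\p_a\log W$, the connection (\ref{conn}) gives
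\be
\nabla_{m_i}\ell=m_i,\qquad \nabla_{m_i}\p_a=k_am_i+\tfrac12\p_aH^i\,\ell .
\ee
Put $S(X;\cdot,\cdot)=\nabla_X\Ric$. Frame components depend only on $x$, and the positive weight components of $\Ric$ vanish. Therefore
\be\label{obsH}
S(m_i;\ell,\p_a)=-\Ric(m_i,\p_a)=-\tfrac{p+2}{2}\,\p_aH^i .
\ee
This component has weight one, so $H^i$ is constant.

Next write $m=m_1$. With $H^i$ constant we have
\be
\nabla_mm=-n+\tfrac12A\ell-W\nabla W,\quad \nabla_n\ell=\tfrac12A\ell-W\nabla W,\quad \nabla_n\p_a=k_an+\tfrac12\p_aA\,\ell .
\ee
Dropping the positive weight components of $\Ric$ and $S$, which vanish, we obtain
\begin{align}
(\nabla_mS)(m;\ell,\p_a)&=S(n;\ell,\p_a)-S(m;m,\p_a),\nonumber\\
S(n;\ell,\p_a)&=W\Ric(\nabla W,\p_a)-k_a\Ric(\ell,n),\\
S(m;m,\p_a)&=W\Ric(\nabla W,\p_a)-k_a\Ric(m,m)+\Ric(n,\p_a).\nonumber
\end{align}
By (\ref{Rfibre}), $\Ric(\ell,n)=\Ric(m,m)$. Hence
\be\label{obsA}
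(\nabla_mS)(m;\ell,\p_a)=-\Ric(n,\p_a)=-\tfrac{p+2}{2}\,\p_aA .
\ee
This component also has weight one. So $A$ is constant and the metric is (\ref{throat}).

We turn to the tensor $T$. Let $D$ be the connection of $\tg$, acting along the fibres and on fibre indices only. Along the fibres, $\nabla-D$ is a $D$-parallel tensor of weight zero, built from $\tg$ and $W$. By induction $D^kT$ is a combination of $T,\dots,\nabla^kT$ contracted with such tensors. Thus it has no positive weights for $k\leq j+1$.

By (\ref{milnor}), $D_X$ acts on the frame components of $T$ as the generator $L_X=X\wedge(n-\frac12A\ell)$ of the fibre Lorentz algebra $so(1,p+1)$. The operators $L_\ell$ and $L_n$ preserve the weight, while
\be
L_{m_i}=J_i^+-\tfrac12A\,J_i^-,\qquad J_i^+=m_i\wedge n,\qquad J_i^-=m_i\wedge\ell ,
\ee
where $J_i^\pm$ changes the weight by $\pm1$. The component $D^kT(m_i,\dots,m_i)$ is $L_{m_i}^kT$ plus products of fewer than $k$ operators $L_X$ acting on $T$. So if $T_s$ is the part of $T$ of highest weight $s$, the weight $s+k$ part of this component is $(J_i^+)^kT_s$.

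For each $i$, the operators $J_i^\pm$ and the boost span an $sl(2)$ algebra, with weight $s$ corresponding to the eigenvalue $J_3=s$. Taking $k=1$ we find $J_i^+T_0=0$. A highest weight vector of weight zero in a finite dimensional representation is a singlet, so $J_i^-T_0=0$ as well. These operators generate $so(1,p+1)$. Hence $T_0$ is Lorentz invariant and $DT_0=0$.

If $T-T_0$ were non-zero, it would have a highest weight $s$ with $-j\leq s\leq-1$. Taking $k=|s|+1$ gives $(J_i^+)^{|s|+1}T_s=0$. But $(J_i^+)^{2|s|}$ is injective on vectors of weight $s$, and $|s|+1\leq2|s|$. This is a contradiction, so $T=T_0$. For a Killing vector $\zeta$ of the fibre, $\mathcal L_\zeta T$ is the sum of $D_\zeta T$ and a Lorentz rotation of $T$, and both vanish. This proves (I).

The two derivatives in (I) are needed. Take (\ref{reduced}) with $H^i=0$ and non-constant $A$. As shown at the end of appendix A, its Riemann tensor and the first derivative of its Riemann tensor are regular. In section 5 we find a metric of this kind that solves Gauss-Bonnet field equations.

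Regularity is a real assumption, since extremal horizons can have divergent tidal forces \cite{HKS}. It does hold for the standard EVH example, the singly spinning five dimensional Myers-Perry black hole with mass parameter $a^2$. In Boyer-Lindquist coordinates, with corotating angle $\chi$ and $\Sigma=r^2+a^2\cos^2\theta$, its metric is
\begin{align}
ds^2={}&\cos^2\theta\Big(-\frac{r^2dt^2}{a^2}+\frac{a^2dr^2}{r^2}+r^2d\psi^2\Big)+dr^2+\frac{(r^2dt)^2}{a^2\Sigma}+\Sigma\,d\theta^2\nonumber\\
&+\frac{\sin^2\theta}{\Sigma}\Big[\frac2a(\Sigma+a^2)\,r^2dt\,d\chi+\big((r^2+a^2)^2-a^2r^2\sin^2\theta\big)d\chi^2\Big].
\end{align}
The first bracket is AdS$_3$. The functions $r$, $rt$ and $r\psi$ are linear in its embedding coordinates, and $r^2dt=r\,d(rt)-rt\,dr$. After unwrapping $\psi$, the metric therefore extends analytically through $r=0$ for $0<\theta<\pi/2$, much as for the extremal branes of \cite{GHT}. The Gaussian null geodesics issue from the points $r=r\psi=0$ of this extension, so all derivatives of the curvature are regular.

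\section{Perturbative analysis}

When the higher derivative terms are treated as corrections, the field equations can take the place of regularity. Let $p=1$. We consider scalars $\Phi$ and a collection $F$ of form field strengths of any degrees, in any dimension, obeying
\begin{gather}
R_{\mu\nu}=\p_\mu\Phi\cdot\p_\nu\Phi+F_\mu\cdot F_\nu+Vg_{\mu\nu}+\alpha'\,\mathcal C_{\mu\nu},\label{ein}\\
dF=\mathcal P+\alpha'\,\mathcal C',\qquad d(\mathcal N*F)=\mathcal Q+\alpha'\,\mathcal C'' .\label{forms}
\end{gather}
The scalars are contracted with a sigma model metric. In $F_\mu\cdot F_\nu$ the remaining spacetime indices are contracted with $g$, and the species are contracted with a positive definite matrix $\mathcal N(\Phi)$ that does not mix degrees. The term $V$ is any scalar built from the fields. The forms $\mathcal P$ and $\mathcal Q$ are wedge polynomials in $F$, $*F$ and $d\Phi$ with $\Phi$-dependent coefficients. They allow for Chern-Simons terms, axions and modified Bianchi identities.

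The corrections $\mathcal C,\mathcal C',\mathcal C''$ are arbitrary power series in $\alpha'$. Their coefficients are covariant polynomials in the curvature, $F$, $d\Phi$, the volume form and their derivatives, depending smoothly on $\Phi$. We call the theory {\it parity preserving} if its equations are invariant under orientation reversing maps, with $g$, $\Phi$ and $F$ transforming by pull-back. The theory of \cite{Y}, written in the Einstein frame, is of this kind. We will not need the scalar equations.

We define $W=G^{-1/2}$, and $\rho,H,A$ by (\ref{defs}), also when $w$ and $Y$ do not vanish. The general near horizon configuration is then $\Phi=\Phi(x)$ together with
\begin{align}
ds^2={}&W^2\tg+\gamma_{ab}dx^adx^b+2\rho W^2\big(w_a\,d\phi-W^2Y_a\,dv\big)dx^a,\\
F={}&F_0+\xi\wedge F_1+e\wedge F_2+\vartheta\wedge F_3+\xi\wedge e\wedge F_4\nonumber\\
&+\xi\wedge\vartheta\wedge F_5+\vartheta\wedge e\wedge F_6+\xi\wedge\vartheta\wedge e\wedge F_7 ,\label{Fdec}
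\end{align}
where $F_0,\dots,F_7$ are forms on the base. We use the same subscripts for the components of any form. We call the configuration {\it symmetric} if
\be\label{sym}
w=Y=dH=dA=0,\qquad F_1=\dots=F_6=0 .
\ee
The metric is then (\ref{throat}), and all fields are invariant under the six Killing vectors of the fibre. We prove the following.

\medskip\noindent
{\it {\bf (II)} A near horizon solution of (\ref{ein}) and (\ref{forms}) that is a formal power series in $\alpha'$ is symmetric to all orders in each of the following cases:

(a) $R_{rr}$ and $F_r\cdot F_r$ are finite at the horizon;

(b) the theory is parity preserving and $F_1=F_7=0$.}
\medskip

For Maxwell fields $F_7$ is absent, and $F_1=\lim rF_{ra}\,dx^a$ vanishes if the components $F_{ra}$ are finite. In parity preserving Einstein-Maxwell-scalar theories case (b) thus requires nothing of the curvature.

\begin{description}
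\item[Zeroth order:] The covectors $e,dx^a$ span a spacelike subspace, and $\vartheta$ is dual to a multiple of $\ell$. Hence $F_\ell\cdot F_\ell$ is a positive definite quadratic form in $(F_1,F_4)$. With (\ref{Rll}), condition (a) is therefore equivalent to
\be\label{conda}
w=F_1=F_4=0 .
\ee
At $\alpha'=0$ this also follows from the $\ell\ell$ component of (\ref{ein}), whose two sides have opposite signs. Given (\ref{conda}), the remaining conditions (\ref{sym}) follow in four steps.

First, $F$ has no positive weights, so $F_\ell\cdot F_a=0$. The $\ell a$ component of (\ref{ein}) and (\ref{RY}) give $Y=0$. The Hodge star now exchanges the components $2\leftrightarrow5$ and $3\leftrightarrow6$ up to invertible factors, and $(*F)_1=(*F)_4=0$.

Second, $d\vartheta=\xi\wedge\vartheta$ and $de=\xi\wedge e+dH\wedge\vartheta$ imply
\be\label{dF}
(dF)_4=F_2,\qquad (dF)_5=F_3+dF_5 ,
\ee
and the same holds for $\mathcal N*F$. Every term of $F$, $*F$ and $d\Phi$ that contains $\xi$ also contains $\vartheta$, so $\mathcal P_4=\mathcal Q_4=0$. Equations (\ref{forms}) give $F_2=(*F)_2=0$, that is $F_2=F_5=0$.

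Third, every term containing $\xi$ now contains both $\vartheta$ and $e$, so $\mathcal P_5=\mathcal Q_5=0$. Equations (\ref{forms}) give $F_3=(*F)_3=0$, that is $F_3=F_6=0$.

Fourth, only $F_0$ and $F_7$ remain, and the right side of (\ref{ein}) has no mixed fibre-base components. By (\ref{Rmixed}), $dH=dA=0$.

\item[Higher orders, case (a):] We show that a configuration which obeys (\ref{conda}) and solves the equations modulo $\alpha'^N$ is symmetric modulo $\alpha'^N$. Suppose it is symmetric modulo $\alpha'^k$ with $0<k<N$. It then differs by $O(\alpha'^k)$ from an exactly symmetric configuration, obtained by truncating the series. On a symmetric configuration the corrections are invariant under the Lorentz algebra $so(1,2)$ of the fibre, because they are built covariantly from invariant fields. Their components
\be\label{nonsing}
\mathcal C(\ell,\ell),\qquad \mathcal C(X,\p_a),\qquad \mathcal C'_4,\quad\mathcal C'_5,\quad\mathcal C''_4,\quad\mathcal C''_5 ,
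\ee
with $X$ tangent to the fibre, must then vanish. On our configuration they are $O(\alpha'^k)$, and they enter the equations at $O(\alpha'^{k+1})$.

The four steps above use only these components of the equations. Each step sets one quantity, times an invertible factor, equal to terms that vanish with the quantities treated before. The steps can therefore be repeated modulo $\alpha'^{k+1}$, which completes the induction. Notice that this inductive step needs (\ref{conda}) only modulo $\alpha'^{k+1}$.

\item[Higher orders, case (b):] Here we must derive $w=F_4=0$. If these fields start at order $\alpha'^k$, they first appear in the two derivative part of the $\ell\ell$ equation at order $\alpha'^{2k}$. The estimate just used controls the correction only up to order $\alpha'^k$, so we need a better one.

Suppose the solution $\Psi$ is symmetric modulo $\alpha'^k$ with $k\geq1$. A shift of $\phi$ by a multiple of $v$ makes $H=O(\alpha'^k)$. It changes $Y$ only by a multiple of $w$, so it preserves the hypothesis. Under $\phi\to-\phi$ the data
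\be
w,\quad H,\quad F_2,\quad F_4,\quad F_6
\ee
change sign, and the other data do not. All these odd data are $O(\alpha'^k)$. Let $\Psi_e$ be the configuration obtained by setting them to zero.

By parity, each component of the equations is either even or odd in the odd data. The odd components vanish identically on $\Psi_e$. The even components take the same value on $\Psi_e$ and $\Psi$ up to $O(\alpha'^{2k})$. So $\Psi_e$ solves the equations modulo $\alpha'^{2k}$. It also obeys (\ref{conda}), and by case (a) it is symmetric modulo $\alpha'^{2k}$. Since $\mathcal C(\ell,\ell)$ is even,
\be
\mathcal C(\ell,\ell)[\Psi]=\mathcal C(\ell,\ell)[\Psi_e]+O(\alpha'^{2k})=O(\alpha'^{2k}).
\ee
The $\ell\ell$ component of (\ref{ein}) now reads
\be
\frac{|w|^2}{2(G-|w|^2)}+F_\ell\cdot F_\ell=O(\alpha'^{2k+1}).
\ee
The coefficient of $\alpha'^{2k}$ on the left is positive definite in the order $\alpha'^k$ coefficients of $w$ and $F_4$, so these vanish. Thus (\ref{conda}) holds modulo $\alpha'^{k+1}$, and the inductive step of case (a) makes $\Psi$ symmetric modulo $\alpha'^{k+1}$. This proves (II).
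\end{description}

In particular, if the zeroth order throat is AdS$_3$, it remains AdS$_3$ to all orders.

\section{The Gauss-Bonnet theory at finite $\alpha'$}

We now take the four dimensional string frame Lagrangian of \cite{Y} as exact,
\be\label{GB}
\mathcal L=f\Big(R+4(\p\Phi)^2-F^2+\lambda\big(R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big)\Big),
\ee
where $f=e^{-2\Phi}$ and $\lambda=\alpha'/8$. Here $p=1$ and the base is an interval. Let $y$ be proper length on it, and let a prime denote $d/dy$. We write $\sigma$ for the curvature of the metric induced on the fibres and define
\be
k=W'/W,\qquad X=k^2-\sigma,\qquad Z=f-4\lambda kf' .
\ee
The metric equations $E_{\mu\nu}=0$ are computed in appendix B. They lead to the following result.

\medskip\noindent
{\it {\bf (III)} For every $\alpha'\geq0$, a near horizon solution of (\ref{GB}) with $R_{rr}$ and $R_{ry}$ finite at the horizon has $F=0$ and the metric (\ref{throat}). The conclusion fails if the finiteness assumption is dropped, and it fails for $\alpha'<0$.}
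\medskip

By (\ref{Rll}) and (\ref{RY}) the assumption gives $w=Y=0$, so the metric is (\ref{reduced}) with $\sigma=A/W^2$. Its Riemann tensor and the Hessian of $f$ have no positive weights. The equation $E(\ell,\ell)=0$ therefore reduces to $F_\ell\cdot F_\ell=0$. The Maxwell equations $dF=d(f*F)=0$ are uncorrected, and the second and third steps of section 4 give $F_1=\dots=F_6=0$. A two-form on a one dimensional base vanishes, so $F=0$.

The mixed equations (\ref{Emixed}) become
\be\label{mixedGB}
ZH'=0,\qquad ZA'+2\lambda f'H'^2=0 .
\ee
Multiplying the second by $H'$ gives $\lambda f'H'^3=0$. Then $fH'^3=(Z+4\lambda kf')H'^3=0$, so $H'=0$ and $ZA'=0$. The $yy$ equation is
\be\label{yy}
3XZ+3kf'+\frac{f'^2}{2f}=0 .
\ee
For $\lambda=0$ we have $Z=f>0$. For $\lambda>0$, a zero of $Z$ would have $kf'=f/4\lambda>0$, which contradicts (\ref{yy}). So $Z$ vanishes nowhere and $A'=0$. This proves the first part of (III).

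For the second part consider the diagonal ansatz of \cite{Y}, with $F=0$ and
\be\label{diag}
ds^2=dy^2+W^2(y)\Big(-r^2dt^2+\frac{dr^2}{r^2}+b(y)\,r^2d\phi^2\Big).
\ee
It takes the form (\ref{evh}) after setting $v=t-1/r$ and rescaling $r$ by $W^2$. Here $\sigma=-1/W^2$. With $\eta=b'/2b$, the mixed components are
\be
R_{ry}=-\frac{\eta}{r},\qquad E_{ry}=-\frac{\eta Z}{r}.
\ee
The equation factorizes. The branch $\eta=0$ is the AdS$_3$ throat of \cite{Y}. On the other branch $Z=0$. We choose units with $4\lambda=1$ and put $q=f'/f$, so that $k=1/q$. Equations (\ref{Eyy}) and (\ref{Epp}) give
\be\label{branch}
W'=\frac Wq,\qquad q'=\frac{X(1-q^2)+\frac12q^2+2}{X-1},\qquad \eta=\frac{q^2+6}{2q(X-1)},
\ee
where $X=q^{-2}+W^{-2}$. The remaining equations follow from the Bianchi identity, as explained in appendix B.

The first two equations in (\ref{branch}) form an analytic system for $(W,q)$ wherever $W>0$, $q\neq0$ and $X\neq1$. Any such initial data, for example $W=q=1$, give an exact solution on an interval, and $\eta$ never vanishes on it. The level sets of the dilaton are not umbilic, so the solution cannot have a six dimensional symmetry acting on them. In agreement with (I) and the first part of (III), $R_{ry}$ diverges at the horizon. In agreement with (II), the branch has no expansion in $\alpha'$, since $kq=2/\alpha'$ on it.

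Finally let $\alpha'<0$, in units with $4\lambda=-1$. Now (\ref{yy}) allows $Z=0$, with $k^2=1/6$ and $f'/f=-6k$. Equation (\ref{Epp}) becomes $7X+1=0$, so $\sigma=13/42$. We obtain the exact solution
\be\label{explicit}
ds^2=dy^2+e^{2ky}\big(2\,dv\,d\rho+\rho^2d\phi^2\big)+\tfrac{13}{42}\,e^{4ky}\rho^2dv^2,\qquad \Phi=3ky,\qquad k=\tfrac1{\sqrt6},
\ee
with $F=0$. It has the form (\ref{reduced}) with $H=0$ and non-constant $A=\frac{13}{42}e^{2ky}$. Its Riemann tensor and the first derivative of its Riemann tensor are regular, but it is not of the form (\ref{throat}). This completes the proof of (III). It also shows that (I) is sharp within a theory with second order field equations.

\section{Conclusion}

We have found that the maximally symmetric throat of an EVH black hole does not depend on the form of the action. There are four obstructions to it, namely $w$, $Y$, $dH$ and $dA$. The first two make the curvature diverge in a parallelly propagated frame, the third makes its first derivative diverge, and the fourth its second derivative. A horizon that is regular to this order has the throat (\ref{throat}) in any theory, and regular matter fields share its symmetry. When the horizon generator is timelike, the throat is AdS$_3$ for one shrinking circle and AdS$_{p+2}$ for $p$ circles.

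For one circle, the field equations remove the obstructions to all orders in $\alpha'$ under the weaker conditions of (II). This extends the symmetry theorem of \cite{SSVY1,SSVY2} to arbitrary higher derivative corrections and form fields, and it contains the perturbative result of \cite{Y} as a special case. In the Gauss-Bonnet theory the solutions (\ref{branch}) and (\ref{explicit}) show that perturbation theory does not give the whole answer, and that the sign of $\alpha'$ matters.

Some questions are left open. Result (II) says nothing about parity violating theories when $R_{rr}$ is allowed to diverge. We have not studied the singular poles of the base or near-EVH black holes. We also do not know whether the solutions of section 5 are near horizon limits of asymptotically flat black holes.

\appendix

\section{Curvature of the near horizon geometry}

Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $\hat g_{IJ}$ be the metric on the surfaces of constant $v$ and $r$ in the limit of (\ref{evh}), and let $\hat D$ be its connection. The null vector $\p_r=\nabla v$ satisfies
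\be
\nabla_I\p_r=B_I{}^J\p_J+\zeta_I\p_r,\qquad B_{IJ}=\tfrac12\p_r\hat g_{IJ},\qquad \zeta_I=\tfrac12\p_rg_{vI}-B_I{}^Jg_{vJ}.
\ee
Let $\Pi$ project onto the $\p_{\phi^i}$ along the $\p_a$, and let $\Pi^\dagger$ be its adjoint with respect to $\hat g$. Then $B=(\Pi+\Pi^\dagger)/2r$, and the Raychaudhuri equation gives
\be
R_{rr}=-\p_r\tr B-\tr B^2=\frac{p-\tr\Pi\Pi^\dagger}{2r^2}=-\frac{|\Pi-\Pi^\dagger|^2}{4r^2}.
\ee
This vanishes exactly when $\Pi$ is an orthogonal projection, that is when $w=0$. For $p=1$ we have $\tr\Pi\Pi^\dagger=G/(G-|w|^2)$, which gives (\ref{Rll}).

If $w=0$, the only non-zero components of $B$ and $\zeta$ are $B_{ij}=rG_{ij}$ and $\zeta_a=u_a/2$. We insert them into the Codazzi equation
\be
g\big(R(\p_I,\p_J)\p_r,\p_K\big)=\hat D_IB_{JK}-\hat D_JB_{IK}+\zeta_JB_{IK}-\zeta_IB_{JK}.
\ee
Using $\hat D_aB_{ij}=0$ and $\hat D_iB_{aj}=-\frac r2\p_aG_{ij}$ we get the first formula in (\ref{RY}). The second is its trace, because $\hat D_aB_{bc}=0$ and $R(\p_r,\p_a)\p_r=\nabla_r(\zeta_a\p_r)=0$.

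Now consider a fibre. Constant combinations of $\rho\p_\rho$, $\rho^{-1}\p_v$ and $\rho^{-1}\p_{\phi^i}$ obey $[X,Y]=\xi(Y)X-\xi(X)Y$. For any metric $\tg$ with constant components in this basis, the connection
\be\label{milnor}
D_XY=\xi(Y)X-\tg(X,Y)\,\xi^\sharp
\ee
is metric and torsion free, where $\xi^\sharp$ is the vector dual to $\xi$. It has constant curvature $-\tg(\xi^\sharp,\xi^\sharp)$ \cite{Milnor}. For a self-adjoint endomorphism $\pi$ with constant components, (\ref{milnor}) gives
\be\label{div}
D_\beta\pi^\beta{}_\alpha=(p+2)\,\xi_\beta\pi^\beta{}_\alpha-\xi_\alpha\tr\pi ,
\ee
where $\alpha,\beta$ are fibre indices.

For the metric (\ref{reduced}) we have $\xi^\sharp=n-\frac12A\ell$. The extrinsic curvatures of the fibres are $K_a=k_a+N_a$, where $N_a=\frac12\tg^{-1}\p_a\tg$ is nilpotent:
\be\label{N}
N_a\ell=0,\qquad N_am_i=\tfrac12\p_aH^i\,\ell,\qquad N_an=\tfrac12\p_aH^i\,m_i+\tfrac12\p_aA\,\ell .
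\ee
For $X,Y$ tangent to the fibre the spacetime connection is
\be\label{conn}
\nabla_XY=D_XY-g(K^aX,Y)\,\p_a,\qquad \nabla_X\p_a=K_aX .
\ee
The mixed Ricci components are $R_{\alpha a}=D_\beta K_a{}^\beta{}_\alpha-D_\alpha\tr K_a$. With (\ref{div}) and (\ref{N}) this gives (\ref{Rmixed}). The fibre components are
\be\label{Rfibre}
R^\alpha{}_\beta=(p+1)\frac{A}{W^2}\,\delta^\alpha_\beta-\big(\nabla^aK_a+K^a\tr K_a\big)^\alpha{}_\beta ,
\ee
where $\nabla^a$ acts on the base index only. This is a multiple of the identity plus terms of negative weight.

The full Riemann tensor is built from $A/W^2$, the curvature of $\gamma$, the $K_a$, their derivatives along the base, and $DN_a$. In the covariant derivative of a tensor with $x$-dependent frame components, only the term $D$ can raise the weight, and it does so by at most one. Since $N_a$ has weight at most $-1$, the Riemann tensor of (\ref{reduced}) has no positive weights.

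If $H^i$ is constant, then $N_a$ has weight $-2$. The Riemann tensor is then an $so(1,p+1)$ invariant tensor, which $D$ annihilates, plus terms of weight at most $-1$. Its covariant derivative therefore has no positive weights either, for any function $A(x)$.

\section{Field equations of the Gauss-Bonnet theory}

Varying (\ref{GB}) with respect to the metric gives
\begin{align}
E^\mu{}_\nu={}&f\big(R^\mu{}_\nu-\tfrac12\delta^\mu_\nu R\big)+\delta^\mu_\nu\Box f-\nabla^\mu\nabla_\nu f+\frac1f\Big(\nabla^\mu f\nabla_\nu f-\tfrac12\delta^\mu_\nu(\nabla f)^2\Big)\nonumber\\
&+\lambda\,\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\,\nu_1\nu_2\nu_3}\,\nabla_{\mu_1}\!\nabla^{\nu_1}\!f\;R^{\nu_2\nu_3}{}_{\mu_2\mu_3}-2f\Big(F^{\mu\rho}F_{\nu\rho}-\tfrac14\delta^\mu_\nu F^2\Big).
\end{align}
We set $F=0$. The metrics (\ref{reduced}) and (\ref{diag}) both consist of $dy^2$ and a fibre metric of the type in (\ref{milnor}). Let $K$ be the extrinsic curvature. The Hessian of $f$ is $f''$ in the $y$ direction and $f'K$ along the fibre, and
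\begin{gather}
R^{\alpha\beta}{}_{\kappa\tau}=\sigma\,\delta^{\alpha\beta}_{\kappa\tau}-K^\alpha_\kappa K^\beta_\tau+K^\alpha_\tau K^\beta_\kappa,\qquad R^{\alpha y}{}_{\beta y}=-(K'+K^2)^\alpha_\beta,\nonumber\\
R^{\alpha y}{}_{\kappa\tau}=D_\kappa K^\alpha_\tau-D_\tau K^\alpha_\kappa .\label{GC}
\end{gather}
The last of these enters only the mixed equation. There the Gauss-Bonnet term is $4\lambda f'\delta^{\kappa\beta\tau}_{\alpha\mu\nu}K^\mu_\beta D_\kappa K^\nu_\tau$, with all indices along the fibre, and it is a divergence. Thus
\be\label{Emixed}
E_{y\alpha}=D_\beta\pi^\beta{}_\alpha,\qquad \pi=fK+4\lambda f'\,\mathrm{adj}\,K ,
\ee
where $\mathrm{adj}\,K$ is the adjugate matrix.

For $K=k+N$ we have $\mathrm{adj}\,K=k^2-kN+N^2$. Up to a multiple of the identity, $\pi=ZN+4\lambda f'N^2$. Equations (\ref{div}) and (\ref{N}) then give
\be
E_{y\alpha}=\tfrac32Z\big(H'e_\alpha+A'\vartheta_\alpha\big)+3\lambda f'H'^2\,\vartheta_\alpha ,
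\ee
which is (\ref{mixedGB}). For (\ref{diag}) we have $K=\mathrm{diag}(k,k,k+\eta)$ in the directions $(t,r,\phi)$. Then $\pi^t{}_t=\pi^r{}_r=\pi^\phi{}_\phi-\eta Z$, and (\ref{div}) gives $E_{ry}=-\eta Z/r$.

For diagonal $K$, let $S_{jl}$ be the sectional curvatures read off from (\ref{GC}), and let $f_i$ be the eigenvalues of the Hessian. The diagonal component of $E$ in a given direction is
\be
\sum_{\rm cyclic}\Big[-fS_{jl}+f_i\,(1+4\lambda S_{jl})\Big]\pm\frac{f'^2}{2f},
\ee
where $i,j,l$ are the three other directions and the upper sign is for $y$. This yields $E^t{}_t=E^r{}_r$ and
\begin{align}
E^y{}_y&=3XZ+3kf'+\frac{f'^2}{2f}+\eta\big[2kZ+(1-4\lambda X)f'\big],\label{Eyy}\\
E^\phi{}_\phi&=2Z(k'+k^2)+fX+(1-4\lambda X)f''+2kf'-\frac{f'^2}{2f}.\label{Epp}
\end{align}
For $K=k+N$ the terms containing $N$ have negative weight. So the fibre part of $E$ is (\ref{Epp}) times the identity plus terms of negative weight, and $E^y{}_y$ is (\ref{Eyy}) with $\eta=0$.

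It remains to check the other equations for the solutions (\ref{branch}) and (\ref{explicit}). By diffeomorphism invariance, $\nabla_\mu E^\mu{}_\nu$ is proportional to $\p_\nu f$ times the dilaton equation. When $E_{y\alpha}=0$, the fibre components of this identity and (\ref{div}) give
\be\label{bianchi}
3\,\xi_\beta E^\beta{}_\alpha=\xi_\alpha E^\beta{}_\beta .
\ee
For (\ref{diag}) the fibre part of $E$ is diagonal, and (\ref{bianchi}) gives $E^t{}_t=E^r{}_r=E^\phi{}_\phi$. For (\ref{explicit}) the reflection $\phi\to-\phi$ leaves $\vartheta\otimes\vartheta$ as the only possible term of negative weight, and (\ref{bianchi}) sets its coefficient to zero. In both cases $Z=0$ and the vanishing of (\ref{Eyy}) and (\ref{Epp}) imply $E_{\mu\nu}=0$. Since $f'\neq0$, the $y$ component of the identity then gives the dilaton equation.

\end{document}
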